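\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Exp}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPbar}{\overline{\mathcal{P}}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmsimple}{Theorem 1, Simplest Version}
\newtheorem*{thmcomposite}{Theorem 1, Composite Version}
\newtheorem*{thmfull}{Theorem 1, Full Version}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Main Theorem of \emph{Safe Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Gr\"unwald, de Heide and Koolen's \emph{Safe Testing} identifies growth-rate optimal e-variables with likelihood ratios between Kullback--Leibler (KL) projections. We prove it, for composite null and alternative and with offsets and coarsenings, from Jensen's inequality and basic integration theory. The proof uses no minimax theorem, no compactness argument and no earlier result on projections. It rests on one observation: adding to the null's Bayes marginals their almost-everywhere limits does not bring the null closer, in KL divergence, to any distribution. On the enlarged set the minimum is attained, and the theorem is its first-order condition. The first three versions of the theorem are obtained exactly as stated. The fourth is obtained with two qualifications, and we show by example that it is false without either.
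\end{abstract}

\section{Introduction and Overview}

Data $Y$ are to be used for testing a null hypothesis $\{P_\theta:\theta\in\Theta_0\}$ against an alternative $\{P_\theta:\theta\in\Theta_1\}$. An \emph{e-variable} is a statistic $E\ge 0$ with
\[
\Exp_{P_\theta}[E]\le 1\qquad\text{for every }\theta\in\Theta_0 ,
\]
and a good one has a large \emph{growth rate} $\Exp[\log E]$ under the alternative. Theorem~1 of \citet{GHK} (GHK below) says how to find the best one. Minimise the KL divergence between the Bayes marginals of the two hypotheses, and take the likelihood ratio of the resulting pair.

\paragraph{Motivation}
The statement looks like a first-order condition. GHK point out that part of it does follow by differentiation, if the minimum over the null is attained and derivative and integral may be exchanged. In general, however, the minimum is not attained. Their proof therefore draws on the theory of reverse information projections of \citet{Li}, a saddle-point theorem of \citet{GD}, and the semicontinuity theorem of \citet{Posner}. Later duality theories use Koml\'os-type lemmas and a bipolar theorem, or finitely additive measures and Sion's minimax theorem.

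\paragraph{Contribution and Contents}
We show that differentiation is enough, once the null is enlarged by pointwise limits. There are three steps.
\begin{enumerate}
\item The enlargement changes no KL distance to the null, because a geometric mixture of a convergent sequence predicts nearly as well as its limit.
\item The enlarged null contains a minimiser, by one use of Jensen's inequality.
\item Moving from the minimiser along line segments shows that the likelihood ratio is an e-variable with the required growth rate.
\end{enumerate}
Section~\ref{sec:gro} carries out the first step and states the theorem for a simple alternative. Section~\ref{sec:grow} states the versions for composite alternatives, and explains where the most general one has to depart from GHK's wording. Section~\ref{sec:related} compares the proof with earlier ones, and Section~\ref{sec:discussion} discusses its limits. The remaining steps are in Appendices~\ref{app:simple} and~\ref{app:full}. Appendix~\ref{app:conditions} holds two counterexamples, which the proof does not use.

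\section{The GRO E-Variable}\label{sec:gro}

\paragraph{Mathematical Preliminaries}
Each $P_\theta$ has a density $p_\theta(y)$, jointly measurable in $(\theta,y)$, relative to a $\sigma$-finite measure $\mu$. Integrals and `a.e.' refer to $\mu$, and a distribution and its density are denoted by the same letter in upper and lower case. \emph{Full support} means that the density is positive a.e. We write $\cW(\Theta_j)$ for the set of priors on $\Theta_j$, $p_W=\int p_\theta\,dW(\theta)$ for a Bayes marginal, and $\cE$ for the set of e-variables. Uniqueness is always meant up to a.e.\ equality, which implies a.s.\ equality under every $P_\theta$.

For a probability density $r$ and a sub-probability density $p$, let $D(r\|p)=\Exp_R[\log(r/p)]$. Since $\log(r/p)\ge 1-p/r$, this lies in $[0,\infty]$, and it is finite exactly when $\log(r/p)\in L^1(R)$. An expectation of the form $\infty-\infty$ is read as $-\infty$; nothing below depends on this choice. Put
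\[
\cP=\{p_W:W\in\cW(\Theta_0)\},\qquad d(r)=\inf_{p\in\cP}D(r\|p),
\]
and let $\cPbar$ be the set of a.e.\ limits of sequences in $\cP$. The set $\cP$ is closed under countable mixtures, and $\cPbar$ is convex and contains $\cP$. By Tonelli's theorem and Fatou's lemma,
\begin{equation}\label{eq:polar}
\int pE\le 1\qquad\text{for all }p\in\cPbar,\ E\in\cE .
\end{equation}
In particular ($E=1$), the members of $\cPbar$ are sub-probability densities. Our main tool is the following.

\begin{proposition}\label{prop:closure}
For every probability density $r$ and every $p\in\cPbar$ we have $d(r)\le D(r\|p)$.
\end{proposition}

\begin{proof}
Fix $0<\varepsilon<1$. From a sequence in $\cP$ converging a.e.\ to $p$, select $p_0,p_1,\ldots$ with $R\big(p_k<(1-\varepsilon)p\big)\le\varepsilon^{k+1}$. Let $N(y)$ be the first $k$ with $p_k(y)\ge(1-\varepsilon)p(y)$. Then $\Exp_R[N]=\sum_{k\ge0}R(N>k)\le\varepsilon/(1-\varepsilon)$. The mixture $m=\sum_{k\ge0}(1-\varepsilon)\varepsilon^kp_k$ lies in $\cP$, and keeping only its $N$th term gives $m\ge(1-\varepsilon)^2\varepsilon^Np$, $R$-a.s. Hence
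\[
d(r)\le D(r\|m)\le D(r\|p)+2\log\frac1{1-\varepsilon}+\frac{\varepsilon}{1-\varepsilon}\log\frac1\varepsilon .
\]
Let $\varepsilon\downarrow0$.
\end{proof}

All upper bounds and uniqueness claims will come from a standard form of Gibbs' inequality.

\begin{proposition}\label{prop:gibbs}
Let $E\in\cE$, $p\in\cPbar$ and $D(r\|p)<\infty$. Then $(\log E)^+$ is $R$-integrable and $\Exp_R[\log E]\le D(r\|p)$, with equality only if $E=r/p$, $R$-a.s.
\end{proposition}

\begin{proof}
From $\log x\le x-1$ we get, $R$-a.s., $\log E\le\log(r/p)+pE/r-1$, with strict inequality where $E\ne r/p$. Take expectations and use \eqref{eq:polar}.
\end{proof}

The first version of the theorem describes the growth-rate optimal (GRO) e-variable against a single distribution $Q$. It is proved in Appendix~\ref{app:simple}.

\begin{thmsimple}
Let $Q$ have full support and $d(q)<\infty$. There is an a.e.\ positive sub-probability density $p^*\in\cPbar$ such that $E^*=q/p^*$ is an e-variable and
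\[
\sup_{E\in\cE}\Exp_Q[\log E]=\Exp_Q[\log E^*]=D(q\|p^*)=d(q).
\]
No other e-variable attains the supremum. Any $p_{W_0}\in\cP$ with $D(q\|p_{W_0})=d(q)$ equals $p^*$.
\end{thmsimple}

The density $p^*$ is known as the \emph{reverse information projection} (RIPr) of $q$.

\section{The GROW and REGROW E-Variables}\label{sec:grow}

Now let the alternative be composite. Throughout this section, every $P_\theta$ with $\theta\in\Theta_1$ has full support, $f$ is a bounded measurable \emph{offset} on $\Theta_1$, and $f(W)=\int f\,dW$. GHK also impose the finite KL condition
\begin{equation}\label{eq:finiteKL}
D(p_\theta\|p_{\theta'})<\infty\qquad\text{for all }\theta,\theta'\in\Theta_1 .
\end{equation}

\subsection{Worst-case and relative growth}

The next statement is GHK's third version, on relative worst-case growth (REGROW). Their second, on worst-case growth (GROW), is the case $f=0$.

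\begin{thmcomposite}
Assume \eqref{eq:finiteKL}. Let $W^*$ minimise $d(p_W)-f(W)$ over $\cW(\Theta_1)$, with finite minimum, and let $p^*$ be the RIPr of $p_{W^*}$. Then $E^f=p_{W^*}/p^*$ is an e-variable and
\[
\inf_{\theta\in\Theta_1}\big(\Exp_{P_\theta}[\log E^f]-f(\theta)\big)
=\sup_{E\in\cE}\inf_{\theta\in\Theta_1}\big(\Exp_{P_\theta}[\log E]-f(\theta)\big)
=D(p_{W^*}\|p^*)-f(W^*).
\]
No other e-variable attains the supremum. Any $p_{W_0}\in\cP$ attaining $d(p_{W^*})$ equals $p^*$.
\end{thmcomposite}

\subsection{Theorem 1 in full}\label{sec:full}

The last version allows any convex set of priors $\cW_1\subseteq\cW(\Theta_1)$. It also requires the minimum to be attained only after $Y$ is replaced by a \emph{coarsening} $V=g(Y)$. We write $p'_W$ for the density of $V$ under $P_W$, and $d'$ for the analogue of $d$ based on $V$. The hypothesis is that, for some $W^*\in\cW_1$,
\begin{equation}\label{eq:hyp}
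v:=\inf_{W\in\cW_1}\big(d(p_W)-f(W)\big)
=\min_{W\in\cW_1}\big(d'(p'_W)-f(W)\big)
=d'(p'_{W^*})-f(W^*)<\infty .
\end{equation}
Call $W\in\cW_1$ \emph{tame} if at least one of $d'(p'_W)$ and $D(p'_W\|p'_{W^*})$ is finite.

\begin{thmfull}
Assume \eqref{eq:hyp}, and let $p^*$ be the RIPr of $p'_{W^*}$ in the model for $V$. Then $E^f=p'_{W^*}(V)/p^*(V)$ is an e-variable, and any $p'_{W_0}$ with $W_0\in\cW(\Theta_0)$ that attains $d'(p'_{W^*})$ equals $p^*$. Moreover:
\begin{enumerate}
\item[(a)] With $W$ ranging over the tame priors in $\cW_1$,
\begin{equation}\label{eq:main}
\begin{split}
\inf_W\big(\Exp_{P_W}[\log E^f]-f(W)\big)
&=\sup_{E\in\cE}\inf_W\big(\Exp_{P_W}[\log E]-f(W)\big)\\
&=D(p'_{W^*}\|p^*)-f(W^*).
\end{split}
\end{equation}
\item[(b)] $E^f$ is the only function of $V$ in $\cE$ that attains the supremum. If $d(p_{W^*})=d'(p'_{W^*})$, in particular if $V=Y$, it is the only member of $\cE$ that does.
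\item[(c)] If $\cW_1=\cW(\Theta_1)$ and \eqref{eq:finiteKL} holds, then \eqref{eq:main} also holds with $W$ ranging over the point masses, or over all priors for which $\Exp_{P_W}[\log E^f]$ is not of the form $\infty-\infty$.
\end{enumerate}
\end{thmfull}

The full and composite versions are proved together in Appendix~\ref{app:full}.

\paragraph{The Two Qualifications}
The full version differs in two ways from the statement in the arXiv text of GHK.

First, GHK assume \eqref{eq:finiteKL} and let $W$ in \eqref{eq:main} range over all of $\cW_1$. Their proof uses the finite KL condition in the stronger form $D(p_W\|p_{\widetilde W})<\infty$ for all $W,\widetilde W\in\cW_1$. Under that form every prior is tame, so (a) is exactly their conclusion. Under \eqref{eq:finiteKL} alone, both equalities in their conclusion can fail (Example~\ref{ex:tame}).

Second, GHK assert uniqueness within all of $\cE$ for every coarsening. This can fail too (Example~\ref{ex:unique}).\footnote{GHK describe $p^*$ by the equation $D(p'_{W^*}\|p^*)=d(p_{W^*})$, whereas their proof, like ours, constructs it with $d'(p'_{W^*})$ on the right. If their equation is read as an additional hypothesis, it is the one in (b), and uniqueness within $\cE$ follows.}

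\section{Earlier and Related Work}\label{sec:related}

\paragraph{Simple Alternatives}
\citet{Li} constructed the RIPr by showing that the log-densities of a minimising sequence converge in $L^1(Q)$, and proved the inequality that makes $q/p^*$ an e-variable. Appendix~\ref{app:simple} follows his plan. The midpoint gap that appears there is the squared metric of \citet{LGH}, who prove that it gives the same convergence as the $L^1(Q)$ distance between logarithms. Writing the gap as an expected $\log\cosh$ reduces the direction we need to Jensen's inequality. \citet{LRR} construct the optimal e-variable without any assumptions, using bounded approximations of the logarithm and a Koml\'os-type lemma. They connect it to Li's RIPr with the help of a bipolar theorem. Our use of Fatou's lemma to get a first-order condition is the same as theirs. For simple alternatives, then, we only shorten known arguments.

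\paragraph{Composite Alternatives}
The larger saving is here. Differentiating KL divergence along a segment by monotone convergence is how \citet{Csiszar} proved his Pythagorean inequality; see also \citet{Topsoe}, and \citet{CT} for minimisation in both arguments. \citet{GHB} use the Pythagorean inequality to find the GROW e-variable when the null is simple. The obstacle with a composite null is that $W^*$ is only assumed optimal against $\cP$, while $p^*$ may lie outside $\cP$. Proposition~\ref{prop:closure} removes this obstacle. After that, a single derivative (Lemma~\ref{lem:growth}) replaces GHK's saddle-point theorem and the verification of its conditions.

The closest recent work is by \citet{RLRR}, whose setting is more general than ours in that it needs no densities. They prove duality with offsets for \emph{bounded} e-variables, by applying the Banach--Alaoglu and Sion theorems to finitely additive measures. For unbounded e-variables they show, among other things, that the likelihood ratio of a joint information projection is GROW. That result assumes that such a pair exists, together with a condition such as finite divergence of every alternative from $p^*$, and it expresses the value through the bipolar of the null. To deduce Theorem~1 from it, one would still need to construct the pair, compare the bipolar with $\cP$, and handle offsets and infinite divergences. They also show that duality can fail when divergences are infinite. Example~\ref{ex:tame} exhibits the same phenomenon within GHK's hypotheses.

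\paragraph{What Is New}
Bounding a mixture from below by one of its terms is the familiar two-part code argument \citep{BRY}. When $d(r)<\infty$, the conclusion of Proposition~\ref{prop:closure} can also be read off from the duality results above. What we add is its direct proof for every $r$, and its use as the starting point from which the whole theorem follows by differentiation.

\section{Discussion and an Open Question}\label{sec:discussion}

Proposition~\ref{prop:closure} depends on GHK's choice to allow all priors on $\Theta_0$. It fails for finite mixtures. If $R$ has full support on the positive integers, then the conditionals $R(\cdot\mid Y\le n)$ converge to $R$, yet $R$ has infinite divergence from each of their finite mixtures.

In GHK's application to the $t$-test, all priors in $\cW_1$ induce the same distribution of the scale-free statistic $V$. They are therefore all tame, and part (a) gives the optimality claimed there. Part (b) gives uniqueness among scale-free e-variables. We do not settle whether uniqueness among all e-variables holds in that example.

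\appendix

\section{Theorem 1: Proofs and Conditions}

\subsection{Proof of the simplest version}\label{app:simple}

\paragraph{The minimum is attained.}
Take $p_n\in\cP$ with $D_n:=D(q\|p_n)$ finite and tending to $d(q)$, and put $L_n=\log(q/p_n)\in L^1(Q)$. The midpoint
\[
\tfrac12(p_n+p_m)=\sqrt{p_np_m}\,\cosh\big(\tfrac12|L_n-L_m|\big)
\]
lies in $\cP$. Since $\log\cosh$ is convex, Jensen's inequality gives
\[
\log\cosh\big(\tfrac12\Exp_Q|L_n-L_m|\big)
\le\Exp_Q\big[\log\cosh\big(\tfrac12|L_n-L_m|\big)\big]
\le\tfrac12(D_n+D_m)-d(q).
\]
The right-hand side tends to $0$, so $(L_n)$ is Cauchy in $L^1(Q)$. Let $L$ be its limit. A subsequence converges $Q$-a.s., and hence a.e. Thus $p^*:=qe^{-L}$ lies in $\cPbar$, is positive a.e., and satisfies $D(q\|p^*)=\Exp_Q[L]=d(q)$.

\paragraph{$E^*=q/p^*$ is an e-variable.}
Let $p\in\cP$ and $t>0$. Since $(p^*+tp)/(1+t)\in\cPbar$, Proposition~\ref{prop:closure} gives $D(q\|p^*)\le D\big(q\,\|\,(p^*+tp)/(1+t)\big)$, that is,
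\[
\Exp_Q[\log(1+tp/p^*)]\le\log(1+t).
\]
The integrand is nonnegative. Divide by $t$ and let $t\downarrow0$. Fatou's lemma yields $\int pE^*=\Exp_Q[p/p^*]\le1$.

\paragraph{Optimality and uniqueness.}
By definition, $\Exp_Q[\log E^*]=D(q\|p^*)$. Proposition~\ref{prop:gibbs} with $p=p^*$ shows that every other e-variable does strictly worse. If $p_{W_0}$ attains $d(q)$, its equality case with $E=E^*$ and $p=p_{W_0}$ gives $p_{W_0}=p^*$. \qed

\subsection{Proof of the full and composite versions}\label{app:full}

\begin{lemma}\label{lem:growth}
Let $W^*$ minimise $d(p_W)-f(W)$ over a convex set $\cW_1$, with finite minimum $v$. Let $q^*=p_{W^*}$ have full support and RIPr $p^*$, and put $E^*=q^*/p^*$. If $W\in\cW_1$ and $q=p_W$ satisfies $d(q)<\infty$ or $D(q\|q^*)<\infty$, then
\[
\Exp_Q[\log E^*]-f(W)\ge v .
\]
\end{lemma}

\begin{proof}
If $d(q)=\infty$, then $D(q\|p^*)=\infty$ by Proposition~\ref{prop:closure}, and so $\Exp_Q[\log E^*]=D(q\|p^*)-D(q\|q^*)=\infty$.

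Otherwise pick $p\in\cP$ with $D(q\|p)<\infty$, and fix $0<\varepsilon<1$. For $0\le t\le1$ put
\[
q_t=q^*+t(q-q^*),\qquad p_t=p^*+\varepsilon t(p-p^*)\in\cPbar,\qquad h_t=q_t\log\frac{q_t}{p_t}.
\]
By Proposition~\ref{prop:closure} and the minimality of $W^*$,
\begin{equation}\label{eq:segment}
\int h_t\ \ge\ d(q_t)\ \ge\ v+(1-t)f(W^*)+tf(W),\qquad\text{with equality at }t=0 .
\end{equation}
The function $h_0$ is integrable, and so is $h_1$, because $p_1\ge\varepsilon p$. Since $a\log(a/b)$ is jointly convex, $h_t$ is pointwise convex in $t$. As $t\downarrow0$, the quotient $(h_t-h_0)/t$ therefore decreases from $h_1-h_0$ to the derivative
\[
\dot h_0=(q-q^*)(1+\log E^*)-\varepsilon(p-p^*)E^* .
\]
By \eqref{eq:segment} and monotone convergence, $\dot h_0$ is integrable and $\int\dot h_0\ge f(W)-f(W^*)$. Now $\int(q-q^*)=0$, $\int q^*\log E^*=v+f(W^*)$ and $-1\le\int(p-p^*)E^*\le0$. Hence $q\log E^*$ is integrable and $\Exp_Q[\log E^*]-f(W)\ge v-\varepsilon$. Let $\varepsilon\downarrow0$.
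\end{proof}

\paragraph{Passing to $V$.}
As a mixture of distributions with full support, $P_{W^*}$ has full support. Its marginal for $V$ therefore dominates all other marginals, and we use it as the reference measure for $V$. This choice affects neither likelihood ratios nor divergences, and it makes $p'_{W^*}=1$. Taking marginals commutes with mixing, so all the arguments above apply to the model for $V$. The simplest version then provides $p^*$, shows that $E^f\in\cE$, proves the claim about $p'_{W_0}$, and identifies the last term of \eqref{eq:main} as $v$.

\paragraph{Part (a).}
Lemma~\ref{lem:growth}, applied to $V$, gives $\Exp_{P_W}[\log E^f]-f(W)\ge v$ for every tame $W$. Conversely, for any $E\in\cE$, Proposition~\ref{prop:gibbs}, applied to $Y$, gives
\begin{equation}\label{eq:upper}
\Exp_{P_W}[\log E]-f(W)\le d(p_W)-f(W)\qquad\text{for all }W\in\cW_1\text{ with }d(p_W)<\infty .
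\end{equation}
These $W$ are tame, because coarsening does not increase KL divergence (conditional Jensen). By \eqref{eq:hyp}, the infimum over them of the right-hand side is $v$. This proves \eqref{eq:main}.

\paragraph{Part (b).}
Since $W^*$ is tame, any $E$ attaining the supremum satisfies
\begin{equation}\label{eq:atWstar}
\Exp_{P_{W^*}}[\log E]\ge v+f(W^*)=d'(p'_{W^*}).
\end{equation}
By the simplest version for $V$, only one function of $V$ in $\cE$ satisfies \eqref{eq:atWstar}. If $d'(p'_{W^*})=d(p_{W^*})$, then by the simplest version for $Y$ only one member of $\cE$ does.

\paragraph{Part (c) and the composite version.}
Fix $\theta\in\Theta_1$. By \eqref{eq:finiteKL}, the set $A=\{\theta'\in\Theta_1:D(p_\theta\|p_{\theta'})\le M\}$ has $W^*(A)>0$ for some finite $M$. From $p_{W^*}\ge W^*(A)\,p_{W^*(\cdot\mid A)}$ and Jensen's inequality,
\[
D(p_\theta\|p_{W^*})\le M-\log W^*(A)<\infty .
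\]
So point masses are tame, and $\Exp_{P_\theta}[\log E^f]-f(\theta)\ge v$ for all $\theta\in\Theta_1$. By Fubini's theorem, this bound extends to every prior for which $\Exp_{P_W}[\log E^f]$ is not of the form $\infty-\infty$.

Conversely, suppose that $E\in\cE$ has $\Exp_{P_\theta}[\log E]-f(\theta)\ge c$ for all $\theta\in\Theta_1$. We may average this over any $W$ with $d(p_W)<\infty$, since $(\log E)^+$ is then $P_W$-integrable by Proposition~\ref{prop:gibbs}. Now \eqref{eq:upper} gives $c\le v$, which proves (c).

The composite version is the case $V=Y$. For its uniqueness claim, take $c=v$ and average over $W^*$. This gives \eqref{eq:atWstar}, and hence $E=E^f$. \qed

\subsection{Why the two qualifications are needed}\label{app:conditions}

Both examples have $f=0$ and satisfy all of GHK's stated hypotheses: full support, convexity of $\cW_1$, \eqref{eq:finiteKL} and \eqref{eq:hyp}.

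\begin{example}[Priors that are not tame]\label{ex:tame}
Let the null be $P_0=N(0,1)$, let the alternative consist of all other normal distributions $N(m,s^2)$, and let $V=Y$. Let $W^*$ be the point mass on $N(1,1)$. Fix a random variable $T\ge1$ with infinite mean. For real $m$ and integer $k\ge1$, let $W_{m,k}$ be the prior that fixes the mean at $m$ and draws $s=e^{-kT}$. Let $\cW_1$ be the convex hull of $W^*$ and all the $W_{m,k}$.

A positive multiple of $|Y-m|^{-1/2}$ is an e-variable, and its logarithm has mean $+\infty$ under $P_{W_{m,k}}$. By Proposition~\ref{prop:gibbs}, every $W\in\cW_1$ other than $W^*$ therefore has $d(p_W)=\infty$. So \eqref{eq:hyp} holds with $v=1/2$, and $\log E^f=Y-1/2$. Under $P_{W_{m,k}}$ this has mean $m-1/2$, which is unbounded below.

Now take any $E\in\cE$. It is locally Lebesgue integrable and $\{E\le1\}$ has positive measure, so $E$ has a Lebesgue point $m$ with $E(m)\le1$. Then $\Exp_{N(m,s^2)}[E]\to E(m)$ as $s\downarrow0$. (The region $|y-m|>1$ contributes nothing in the limit, because there the density of $N(m,s^2)$ relative to $P_0$ tends to $0$ uniformly.) By Jensen's inequality, $\inf_k\Exp_{P_{W_{m,k}}}[\log E]\le0$, and $E=1$ achieves $0$.

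Thus, if $W$ ranges over all of $\cW_1$, the three terms of \eqref{eq:main} are $-\infty$, $0$ and $1/2$.
\end{example}

\begin{example}[Non-uniqueness after coarsening]\label{ex:unique}
Let $Y$ take three values. For $0<s<1/3$, let the null contain the probability vectors $(1-3s,\,2s,\,s)$ and the alternative the vectors $(1-3s,\,s,\,2s)$. Both families are closed under mixing. Take $\cW_1=\cW(\Theta_1)$ and let $V$ be constant.

The divergence between the two vectors with the same $s$ is $s\log2$, which tends to $0$ with $s$. Hence \eqref{eq:hyp} holds with $v=0$ and any $W^*$, every prior is tame, and $E^f=1$. But $E=(1,\,1/2,\,2)$ has mean $1$ throughout the null and growth rate $s\log2>0$ throughout the alternative. So $E$ also attains the supremum in \eqref{eq:main}.
\end{example}

\end{document}
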